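\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,hyperref}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\F{\mathcal{F}}
\def\p{\varphi}

\begin{document}

\title{Flat coordinates and the Jacobi identity for the elliptic $r$-matrix of hydrodynamic type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Odesskii constructed an elliptic dynamical $r$-matrix of hydrodynamic type and obtained from it Poisson structures on the loop spaces of $\C^n$ and $\C P^{n-1}$. His proofs rest on direct calculations with Weierstrass's functions. We give a short proof of these results in which the Jacobi identity is never expanded. A comparison of poles and one use of the heat equation show that the brackets are constant in terms of the zeros of an elliptic function. Everything else follows by interpolation.
\end{abstract}

\tableofcontents

\section{Introduction}

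Let $z_1,\dots,z_n$ be local coordinates on a complex manifold, regarded as fields depending on a variable $x$. Brackets of hydrodynamic type \cite{dn} have the form
$$\{z_a(x),z_b(y)\}=g_{ab}\,\delta'(x-y)+\sum_c h_{ab}^c\,z_c'(x)\,\delta(x-y),$$
where $g_{ab},h_{ab}^c$ are holomorphic functions of $z(x)$. The Jacobi identity for them is a large system of quadratic differential equations. However, it does not depend on the choice of coordinates, it is trivial for brackets with constant coefficients, and it is preserved by analytic continuation.

The projective line shows how to use this. Put $G(p)=-\frac12(4p^3-g_2p-g_3)$. The bracket
$$\{p(x),p(y)\}=G(p(x))\,\delta'(x-y)+\tfrac12G'(p(x))\,p'(x)\,\delta(x-y)$$
is obtained from $\{t(x),t(y)\}=-\frac12\delta'(x-y)$ by the substitution $p=\wp(t)$, so it is Poisson. The flat coordinate $t$ is a zero of the elliptic function $\wp(u)-p$.

Odesskii \cite{od} extended this example to $\C P^{n-1}$ and lifted it to $\C^n$, with the modular parameter $\tau$ as an extra field. He states three theorems, whose numbering we keep. Theorem 1 says that certain brackets with a spectral parameter and an arbitrary constant $\lambda$ are Poisson. Theorem 2 realizes them in flat coordinates for $\lambda=\frac1n$. Theorem 3 reduces them to $\C^n$. In \cite{od}, Theorem 1 is proved by a direct calculation, not displayed there, which uses the addition formula for $\zeta$ and the $\tau$-derivatives of $\zeta,\wp,g_1,g_2,g_3$. Theorem 3 needs a second calculation. Theorem 2 is given without proof and is not used. We know of no other proof of Theorem 1.

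In this paper we prove all three theorems, in the order $2\Rightarrow3\Rightarrow1$. Only Theorem 2 requires a computation, and it involves a single bracket rather than a double one. We use no result of \cite{od}, and we need neither the addition formula nor the formulas for $\tau$-derivatives just mentioned.

Several ingredients have a history. The flat metric of Theorem 2 is the intersection form on the orbit space of the Jacobi group of type $A_{n-1}$, and the function $e$ is the corresponding superpotential \cite{ber,dub}; see also \cite{rs}. The coefficient of $\delta'$ in Theorem 2 is essentially Bertola's generating formula for this form \cite{ber}, which was extended in \cite{alm}. Deducing a Jacobi identity from a factorization is the idea of the Kupershmidt--Wilson theorem \cite{kw}; Darboux coordinates have served the same purpose for brackets on rational functions, see the introduction to \cite{van}. Passing from integer to complex values of a parameter is also a familiar device, see for example \cite{km}. Our contribution is a short proof of Theorem 2 for the whole bracket, including its $\delta$-term, and the deduction of the other two theorems from it.

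In Section 2 we recall the $r$-matrix, state Theorem 1 and prove Theorem 2.

In Section 3 we prove Theorem 3, descend to $\C P^{n-1}$ and prove Theorem 1.

Section 4 lists the classical facts about theta functions that we use, and Section 5 contains some closing remarks.

\section{Elliptic dynamical \textit{r}-matrix of hydrodynamic type}

Let $\operatorname{Im}\tau>0$ and $\Gamma=\Z+\Z\tau$. Let $\theta(u)=\theta(u,\tau)$ be the odd theta function (see Section 4), and put\footnote{Since $\rho(u)=\zeta(u)-g_1u$, we have $q(u,v)=\zeta(v-u)+\zeta(u)-g_1v$, as in \cite{od}.}
$$\rho(u)=\frac{\theta'(u)}{\theta(u)},\qquad q(u,v)=\rho(v-u)+\rho(u).$$
Subscripts $u,v,x,\tau$ denote derivatives. Unless another argument is shown, all fields, including $\tau$, are taken at the point $x$. The derivative in $x$ is taken at fixed $u,v$ and acts on $\tau(x)$ as well. We write $\delta,\delta'$ for $\delta(x-y),\delta'(x-y)$, and we use the rule
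\begin{equation}\label{rule}
F(y)\,\delta'=F(x)\,\delta'+F'(x)\,\delta .
\end{equation}

The $r$-matrix of \cite{od} is the following system of brackets for the fields $\tau(x)$ and $e(u,x)$:
\begin{equation}\label{r1}
\{\tau(x),\tau(y)\}=0,\qquad \{\tau(x),e(u,y)\}=-\{e(u,y),\tau(x)\}=2\pi i\,e(u,y)\,\delta',
\end{equation}
\begin{equation}\label{r2}
\begin{split}
\{e(u,x),e(v,y)\}={}&\Big(q(v,u)e_u(u)e(v)+q(u,v)e(u)e_v(v)+\lambda e_u(u)e_v(v)\Big)\delta'\\
&+\Big(q_\tau(v,u)\tau'e_u(u)e(v)+q_u(v,u)\big(e(u)e_x(v)-e(v)e_x(u)\big)\\
&\quad+q(v,u)e_u(u)e_x(v)+q(u,v)e(u)e_{vx}(v)+\lambda e_u(u)e_{vx}(v)\Big)\delta .
\end{split}
\end{equation}
Here $q_u(v,u)=\rho'(u-v)$. The brackets are extended by the Leibniz rule, and brackets of derivatives are derivatives of brackets. All identities are understood as identities between meromorphic functions of the spectral parameters.

\medskip

{\bf Theorem 1.} For every $\lambda\in\C$ the brackets (\ref{r1}), (\ref{r2}) are anticommutative and satisfy the Jacobi identity.

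\medskip

The Jacobi identity will be proved at the end of Section 3. For now we rewrite (\ref{r2}) in terms of $\p=\log e$. Abbreviate $\p_u=\p_u(u,x)$ and $\p_v=\p_v(v,x)$. By (\ref{rule}), a relation $\{\p(u,x),\p(v,y)\}=A\delta'+B\delta$ means that
$$\{e(u,x),e(v,y)\}=e(u)e(v)\Big(A\delta'+\big(B+A\p_x(v)\big)\delta\Big).$$
Since $e_{vx}(v)/e(v)=\p_{vx}+\p_v\p_x(v)$, formula (\ref{r2}) is equivalent to this relation with
\begin{equation}\label{AB}
\begin{split}
A&=\p_uC+q(u,v)\p_v,\qquad\text{where}\quad C=q(v,u)+\lambda\p_v,\\
B&=\p_uC_x+q(u,v)\p_{vx}+\rho'(u-v)\big(\p_x(v)-\p_x(u)\big).
\end{split}
\end{equation}
Anticommutativity amounts to
\begin{equation}\label{skew}
A(u,v)=A(v,u),\qquad B(u,v)+B(v,u)=A_x(u,v).
\end{equation}
The first identity is clear. The second follows from the product rule, because the last term of $B$ is antisymmetric in $u,v$.

Now let $n\geq2$. Take fields $\tau,f,t_1,\dots,t_{n-1}$, put $t_n=-t_1-\dots-t_{n-1}$, and define
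\begin{equation}\label{flat}
\{t_a(x),t_b(y)\}=\Big(\frac1n-\delta_{ab}\Big)\delta',\qquad \{\tau(x),f(y)\}=-\{f(y),\tau(x)\}=2\pi i\,f(y)\,\delta',
\end{equation}
with all other brackets equal to zero. We may let $a,b$ run from $1$ to $n$, since the rows and columns of the matrix $(\frac1n-\delta_{ab})$ sum to zero. In the coordinates $\tau,\log f,t_1,\dots,t_{n-1}$ these brackets are $\delta'$ times a constant symmetric matrix, so they are Poisson.

\medskip

{\bf Theorem 2.} With respect to the brackets (\ref{flat}), the field\footnote{By (\ref{sigma}) it equals $f\,\sigma(u)^{-n}\prod_{a=1}^n\sigma(u-t_a)\exp\big(-g_1\sum_{a\leq b<n}t_at_b\big)$, which is the form used in \cite{od}.}
\begin{equation}\label{prod}
e(u,x)=f\prod_{a=1}^n\frac{\theta(u-t_a)}{\theta(u)}
\end{equation}
satisfies (\ref{r1}), (\ref{r2}) with $\lambda=\frac1n$.

\medskip

{\bf Proof.} The relations (\ref{r1}) hold because $e$ is linear in $f$. To prove (\ref{r2}) we may assume, by continuity, that $f\neq0$ and that $0,v,t_1,\dots,t_n$ are distinct modulo $\Gamma$. Let $T(u)=2\pi i\,\partial\p(u)/\partial\tau$, the derivative being taken at fixed $u,f,t_a$. Then
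\begin{equation}\label{der}
\p_u=\sum_a\rho(u-t_a)-n\rho(u),\qquad \p_x(u)=\frac{f'}{f}-\sum_at_a'\,\rho(u-t_a)+\frac{\tau'}{2\pi i}T(u).
\end{equation}
Put
$$c_a=\frac1n\sum_b\rho(v-t_b)-\rho(v-t_a).$$
Then $\sum_ac_a=0$, and $c_a=C|_{u=t_a}$ by (\ref{der}). The Leibniz rule applied to (\ref{flat}) gives
$$\{\p(u,x),\p(v,y)\}=\Big(\sum_a\rho(u-t_a)\,c_a(y)+T(u,x)+T(v,y)\Big)\delta'=\tilde A\delta'+\tilde B\delta,$$
where
$$\tilde A=\sum_a\rho(u-t_a)\,c_a+T(u)+T(v),\qquad \tilde B=\sum_a\rho(u-t_a)\,\partial_xc_a+\partial_xT(v).$$
We must show that $A=\tilde A$ and $B=\tilde B$. Fix $x$ and $v$, and consider the differences $A-\tilde A$ and $B-\tilde B$ as functions of $u$.

\medskip

{\bf 1.} {\it The differences are elliptic.} Every term has period $1$. Since $\sum_at_a=0$, we have $e(u+\tau)=e(u)$. Also $\rho(u+\tau)=\rho(u)-2\pi i$. These two identities and their derivatives in $\tau$ and $x$ show that the shift $u\mapsto u+\tau$ acts by
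\begin{align*}
T(u)&\mapsto T(u)-2\pi i\,\p_u, & \p_x(u)&\mapsto\p_x(u)-\tau'\p_u,\\
C&\mapsto C-2\pi i, & C_x&\mapsto C_x-\tau'\rho'(u-v).
\end{align*}
It preserves $\p_u$, $q(u,v)$ and $\rho'(u-v)$. It also preserves the sums over $a$ in $\tilde A,\tilde B$, because $\sum_ac_a=0$. Hence $A$ and $\tilde A$ both change by $-2\pi i\,\p_u$, while $B$ and $\tilde B$ do not change.

\medskip

{\bf 2.} {\it The differences have no poles.} By step 1 it suffices to examine the points $u=t_a$, $u=0$ and $u=v$. The functions $T(u)$ and $C_x$ are regular at these points, since $\theta_\tau/\theta$ and $\rho_\tau$ are regular at the origin. In particular, $\tilde A$ and $\tilde B$ are regular at $0$ and $v$.

At $u=t_a$ the functions $\p_u$ and $\p_x(u)$ have simple poles with residues $1$ and $-t_a'$. As $C_u=\rho'(u-v)$, the functions $A$ and $B$ have at most simple poles with residues
$$C|_{u=t_a}=c_a,\qquad (C_x+t_a'C_u)|_{u=t_a}=\partial_xc_a.$$
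The same is true of $\tilde A$ and $\tilde B$.

At $u=0$ the functions $\p_u$ and $q(u,v)$ have simple poles with residues $-n$ and $1$, and $\p_x(u)$ is regular. As $q(v,0)=0$, the residues of $A$ and $B$ are $(1-n\lambda)\p_v$ and $(1-n\lambda)\p_{vx}$. They vanish because $\lambda=\frac1n$.

At $u=v$ the functions $A$ and $B$ differ by regular terms from
$$\frac{\p_u-\p_v}{u-v}\qquad\text{and}\qquad\frac{\p_x(u)-\p_x(v)-(u-v)\p_{vx}}{(u-v)^2},$$
which are regular.

\medskip

{\bf 3.} {\it The differences vanish at $u=v$.} Letting $u\to v$ in (\ref{AB}) gives
$$A(v,v)=\p_{vv}+2\rho(v)\p_v+\frac1n\p_v^2.$$
On the other hand, (\ref{der}) and the heat equation (\ref{heat}) give
\begin{align*}
\sum_a\rho(v-t_a)\,c_a&=\frac1n\big(\p_v+n\rho(v)\big)^2-\sum_a\rho(v-t_a)^2,\\
2T(v)&=\p_{vv}+\sum_a\rho(v-t_a)^2-n\rho(v)^2.
\end{align*}
Adding these lines we get $\tilde A(v,v)=A(v,v)$. The pair $\tilde A,\tilde B$ also satisfies (\ref{skew}), because the brackets (\ref{flat}) are anticommutative. Therefore
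$$2\tilde B(v,v)=\partial_x\tilde A(v,v)=\partial_xA(v,v)=2B(v,v).$$

By Liouville's theorem both differences are identically zero. $\Box$

\section{Homogeneous Poisson structures on loop spaces}

Denote by $\F_n$ the $n$-dimensional space of $\Gamma$-periodic meromorphic functions whose poles lie in $\Gamma$ and have order at most $n$. It has the basis $p_0,p_2,p_3,\dots,p_n$, where $p_{2k}=\wp^k$ and $p_{2k+3}=-\frac12\wp^k\wp'$. Put
\begin{equation}\label{red}
e(u,x)=\sum_{a=0,2,3,\dots,n}p_a(u,\tau(x))\,z_a(x).
\end{equation}
Brackets for the fields $\tau,z_a$ are called {\it homogeneous} if
\begin{equation}\label{hom}
\begin{gathered}
\{\tau(x),\tau(y)\}=0,\qquad\{\tau(x),z_a(y)\}=-\{z_a(y),\tau(x)\}=2\pi i\,z_a(y)\,\delta',\\
\{z_a(x),z_b(y)\}=\sum_{c,d}\Big(\alpha_{ab}^{cd}\,z_cz_d\,\delta'+\big(\beta_{ab}^{cd}\,z_cz_d'+\gamma_{ab}^{cd}\,z_cz_d\tau'\big)\delta\Big),
\end{gathered}
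\end{equation}
where $\alpha_{ab}^{cd},\beta_{ab}^{cd},\gamma_{ab}^{cd}$ are holomorphic functions of $\tau$.

\medskip

{\bf Theorem 3.} Let\footnote{The case $n=1$ is trivial: $e=z_0$ does not depend on $u$, and the right hand side of (\ref{r2}) is zero.} $n\geq2$ and $\lambda=\frac1n$. There is exactly one system of brackets for $\tau,z_0,z_2,\dots,z_n$ such that the field (\ref{red}) satisfies (\ref{r1}), (\ref{r2}). These brackets are homogeneous and Poisson.

\medskip

{\bf Proof.} Fix $\tau_0$. Since the functions $p_a$ are linearly independent, we can choose points $u_1,\dots,u_n,v_1,\dots,v_n$, distinct and nonzero modulo $\Gamma$, such that the matrices $(p_a(u_j))$ and $(p_a(v_k))$ are invertible. These conditions persist for $\tau$ in a disc $U$ around $\tau_0$. Inverting the matrices we obtain
\begin{equation}\label{int}
z_a=\sum_jM_{aj}(\tau)\,e(u_j)=\sum_kN_{ak}(\tau)\,e(v_k)
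\end{equation}
with $M,N$ holomorphic in $U$.

Suppose that (\ref{r1}), (\ref{r2}) hold. Then (\ref{int}) gives the first line of (\ref{hom}), and
\begin{equation}\label{zz}
\begin{split}
\{z_a(x),z_b(y)\}=\sum_{j,k}\Big(&M_{aj}(x)N_{bk}(y)\,\{e(u_j,x),e(v_k,y)\}\\
&+2\pi i\,\big(\dot M_{aj}(x)N_{bk}(y)+M_{aj}(x)\dot N_{bk}(y)\big)\,e(u_j,x)e(v_k,y)\,\delta'\Big).
\end{split}
\end{equation}
Here $M(x)$ stands for $M(\tau(x))$, and the dot is the derivative in $\tau$. After we substitute (\ref{r2}) and (\ref{red}) and apply (\ref{rule}), the right hand side has the form (\ref{hom}). This proves uniqueness on any open subset of $U\times\C^n$.

To prove existence, {\it define} homogeneous brackets on $U\times\C^n$ by these formulas. The function (\ref{prod}) belongs to $\F_n$, so its coefficients give a holomorphic map
$$(\tau,f,t_1,\dots,t_{n-1})\mapsto(\tau,z_0,z_2,\dots,z_n).$$
Its differential is invertible when $f\ne0$ and $t_1,\dots,t_n$ are distinct modulo $\Gamma$. Indeed, a vector in the kernel satisfies $d\tau=0$ and $df/f-\sum_a\rho(u-t_a)\,dt_a=0$ for all $u$. Taking residues gives $dt_a=0$, and then $df=0$.

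Thus (\ref{flat}) defines a Poisson structure on a nonempty open subset $W\subset U\times\C^n$. It satisfies (\ref{r1}), (\ref{r2}) by Theorem 2, so by uniqueness it coincides on $W$ with our homogeneous brackets. Hence these brackets satisfy (\ref{r1}), (\ref{r2}), anticommutativity and the Jacobi identity on $W$. All these are analytic identities in $(\tau,z)$, polynomial in the $x$-derivatives of the fields, so they hold on the whole of $U\times\C^n$. By uniqueness again, the brackets constructed over different discs agree on overlaps. $\Box$

\medskip

{\bf Corollary.} For every $\tau$ these brackets induce a holomorphic Poisson structure of hydrodynamic type on the loop space of $\C P^{n-1}$.

\medskip

{\bf Proof.} Consider an affine chart with coordinates $w_a=z_a/z_b$, $a\neq b$. By (\ref{hom}) we have $\{\tau(x),w_a(y)\}=0$, and the coefficients of $\{w_a(x),w_c(y)\}$ are polynomials in $w$, $w'$, $\tau'$ and $z_b'/z_b$, holomorphic in $\tau$. In flat coordinates the $w_a$ depend only on $\tau,t_1,\dots,t_{n-1}$, so their brackets do not contain $f'$. Hence $z_b'/z_b$ does not occur. The fields $\tau,w_a$ therefore generate a Poisson algebra in which $\tau$ is central, and we may set $\tau$ equal to a constant. The structures in different charts agree because they come from the same brackets on $\C^n$. $\Box$

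\medskip

{\bf Proof of Theorem 1.} Anticommutativity was checked in (\ref{skew}). Fix $\tau_0$ and points $u_1,u_2,u_3$ which are distinct and nonzero modulo $\Gamma$. Consider the Jacobi sum of the fields $e(u_1,x)$, $e(u_2,y)$, $e(u_3,s)$, any of which may be replaced by $\tau$. It can be written as a finite sum
$$\sum_{k,l}J_{kl}\,\delta^{(k)}(x-y)\,\delta^{(l)}(x-s).$$
We need only the general shape of $J_{kl}$. It is a polynomial in $\lambda$, in the $x$-derivatives of $\tau$, and in the nine fields
\begin{equation}\label{jets}
\partial_u^me(u_j,x),\qquad m=0,1,2,\quad j=1,2,3,
\end{equation}
and their $x$-derivatives. Its coefficients are holomorphic in $\tau(x)$ near $\tau_0$. By Theorem 3, $J_{kl}$ vanishes when $\lambda=\frac1n$ and $e$ has the form (\ref{red}).

Let $n\geq10$. The linear map $\F_n\to\C^9$ given by (\ref{jets}) is surjective, because its kernel has dimension $n-9$ by the Riemann--Roch theorem. Near $\tau_0$ it has a right inverse which is holomorphic in $\tau$. So, for any $\tau(x)$ close to $\tau_0$, a suitable choice of $z_a(x)$ makes (\ref{jets}) equal to any nine prescribed functions of $x$. Consequently $J_{kl}$ vanishes identically at $\lambda=\frac1n$ for every $n\geq10$. Being a polynomial in $\lambda$, it vanishes for all $\lambda$. $\Box$

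\section{Theta functions and Weierstrass's functions}

The following facts are classical; see \cite[Chapters XX, XXI]{ww}. The function
$$\theta(u,\tau)=\sum_{m\in\Z+\frac12}\exp\Big(\pi im^2\tau+2\pi im\big(u+\tfrac12\big)\Big)$$
is odd and entire in $u$. Its zeros are simple and form the lattice $\Gamma$, and
$$\theta(u+1)=-\theta(u),\qquad\theta(u+\tau)=-\exp(-\pi i\tau-2\pi iu)\,\theta(u).$$
Hence $\rho=\theta'/\theta$ is odd and
$$\rho(u+1)=\rho(u),\qquad\rho(u+\tau)=\rho(u)-2\pi i,\qquad\rho(u)=\frac1u+O(u).$$
Since $\theta(u,\tau)/u$ is holomorphic and nonzero near $u=0$, the functions $\theta_\tau/\theta$ and $\rho_\tau$ are regular there. Termwise differentiation gives the heat equation $4\pi i\,\theta_\tau=\theta''$, that is,
\begin{equation}\label{heat}
4\pi i\,\frac{\theta_\tau}{\theta}=\rho'+\rho^2.
\end{equation}

To compare our notation with that of \cite{od}, put $g_1=\zeta(u+1)-\zeta(u)$. Then
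\begin{equation}\label{sigma}
\sigma(u)=\exp\Big(\frac{g_1u^2}{2}\Big)\frac{\theta(u)}{\theta'(0)},\qquad\zeta(u)=\rho(u)+g_1u.
\end{equation}

We use the Riemann--Roch theorem in the following form. If $D$ is a divisor of degree $d>0$ on $\C/\Gamma$, then the elliptic functions $h$ with $\operatorname{div}h+D\geq0$, together with zero, form a space of dimension $d$.

\section{Conclusion and outlook}

The proof also describes the Poisson structure on the loop space of $\C P^{n-1}$ geometrically. Identify $\C P^{n-1}$ with the set of unordered $n$-tuples of points of $\C/\Gamma$ with sum zero. The structure is then the image of the constant bracket $\{t_a(x),t_b(y)\}=(\frac1n-\delta_{ab})\delta'(x-y)$, and the corollary shows that this image stays holomorphic where the points collide.

The $\delta$-term of the bracket, and with it the dependence on $\tau'(x)$, was determined by periodicity, poles and anticommutativity. One may ask whether the same argument produces $r$-matrices from the Jacobi groups of other root systems, or from curves of higher genus.

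\begin{thebibliography}{99}

\bibitem{alm} G. F. Almeida, {\it The differential geometry of the orbit space of extended affine Jacobi group $A_n$}, arXiv:2004.01780.

\bibitem{ber} M. Bertola, {\it Frobenius manifold structure on orbit space of Jacobi groups, I and II}, Differential Geom. Appl. 13 (2000), 19--41 and 213--233.

\bibitem{dub} B. Dubrovin, {\it Geometry of 2D topological field theories}, Lecture Notes in Math. 1620, Springer, 1996, 120--348.

\bibitem{dn} B. A. Dubrovin, S. P. Novikov, {\it Hamiltonian formalism of one-dimensional systems of hydrodynamic type and the Bogolyubov--Whitham averaging method}, Soviet Math. Dokl. 27 (1983), 665--669.

\bibitem{km} B. Khesin, F. Malikov, {\it Universal Drinfeld--Sokolov reduction and matrices of complex size}, Comm. Math. Phys. 175 (1996), 113--134.

\bibitem{kw} B. A. Kupershmidt, G. Wilson, {\it Modifying Lax equations and the second Hamiltonian structure}, Invent. Math. 62 (1981), 403--436.

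\bibitem{od} A. Odesskii, {\it Poisson structures on loop spaces of $\C P^n$ and an $r$-matrix associated with the universal elliptic curve}, arXiv:1901.07082.

\bibitem{rs} A. Riley, I. A. B. Strachan, {\it Duality for Jacobi group orbit spaces and elliptic solutions of the WDVV equations}, arXiv:math-ph/0511048.

\bibitem{van} K. L. Vaninsky, {\it Analytic Poisson brackets on rational functions on the Riemann sphere and their applications}, arXiv:1611.02626.

\bibitem{ww} E. T. Whittaker, G. N. Watson, {\it A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.

\end{thebibliography}

\end{document}
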